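\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\ros}{\mathfrak{ros}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\unb}{\mathfrak{b}}
\newcommand{\spl}{\mathfrak{s}}
\newcommand{\rea}{\mathfrak{r}}
\newcommand{\smix}{\mathfrak{s}_{\mathrm{mix}}}
\newcommand{\rmix}{\mathfrak{r}_{\mathrm{mix}}}
\newcommand{\Done}{\Delta_{\mathbf{1}}}
\newcommand{\Dfin}{\Delta_{\textup{Fin-1}}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\AAA}{\mathcal{A}}
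\newcommand{\SSS}{\mathcal{S}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}

\title[Cardinal invariants of free sets and thin sets]{On cardinal invariants related to the free set theorem and Rosenthal's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $f\colon[\omega]^n\to\omega$, a set $A$ is \emph{free} for $f$ if $f(s)\notin A\setminus s$ for all $s\in[A]^n$, and \emph{thin} for $f$ if $f$ omits a value on $[A]^n$. We prove that for $n\geq 3$ both notions have the same cardinal invariants as Ramsey's theorem, namely $\max\{\dom,\rea_\sigma\}$ and $\min\{\unb,\spl\}$. For the second value we use a covering assumption, which holds if $\spl<\aleph_\omega$ or if $0^\#$ does not exist. Dimension one is different: it is consistent that $\spl=\aleph_1$ while any $\aleph_1$ functions have a common almost free set, and Rosenthal's lemma holds simultaneously for any $\aleph_1$ matrices. This answers a question of Mart\'inez-Celis and \.Zuchowski.
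\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$ and $f\colon[\omega]^n\to\omega$. An infinite set $A\sub\omega$ is \emph{free} for $f$ if $f(s)\notin A\setminus s$ for every $s\in[A]^n$, and it is \emph{thin} for $f$ if $f$ does not map $[A]^n$ onto $\omega$. The existence of such sets is the content of H.~Friedman's free set theorem and thin set theorem (see \cite{CGHJ}), both weak consequences of Ramsey's theorem.

The free set theorem for $n=1$ is also a special case of Rosenthal's lemma. A \emph{Rosenthal matrix} is a matrix $(m_{k,n})_{k,n\in\omega}$ of non-negative reals with bounded row sums. The lemma provides, for each $\varepsilon>0$, an infinite set $A$ which \emph{$\varepsilon$-fragments} the matrix, meaning that $\sum_{n\in A\setminus\{k\}}m_{k,n}<\varepsilon$ for all $k\in A$.

We say that $A$ is \emph{*-free} (\emph{*-thin}, \emph{*-homogeneous}, and so on) if some cofinite subset of $A$ has the corresponding property. The cardinal invariants of Ramsey's theorem were determined by Blass \cite{Blass93} and Brendle \cite{Brendle} (see \cite[Theorems 3.5 and 3.10]{Blass}).

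\begin{theorem}[Blass, Brendle]\label{ramsey}
Let $n\geq2$. The smallest size of a family of colourings $[\omega]^n\to2$ with no common infinite *-homogeneous set is $\min\{\unb,\spl\}$. The smallest size of a family of infinite sets containing a *-homogeneous set for every such colouring is $\max\{\dom,\rea_\sigma\}$.
\end{theorem}

We will study the corresponding invariants for free sets and thin sets.

\begin{definition}
Let $\Delta^{(n)}$ be the smallest size of a family of functions $[\omega]^n\to\omega$ with no common infinite *-free set. Let $\ros^{(n)}$ be the smallest size of a family of infinite sets which contains a *-free set for every such function. Replacing *-free by *-thin, we obtain $\smix^{(n)}$ and $\rmix^{(n)}$, respectively.
\end{definition}

Earlier work concerns the case $n=1$. Koszmider and Mart\'inez-Celis \cite{KM} proved that $\ros^{(1)}=\rea$, and that the same value is obtained for Rosenthal matrices. The cardinal $\smix^{(1)}$ is the mixing number $\smix$ of Farkas, Khomskii and Vidny\'anszky \cite{FKV}. It was also studied, under the name $\spl(\mathfrak{pr})$, by Raghavan \cite{Raghavan}, who showed that a weak guessing principle makes it equal to $\spl$. The cardinal $\Delta^{(1)}$ was introduced by Mart\'inez-Celis and \.Zuchowski \cite{MZ}, who call it $\Done$ and write $\Dfin$ for its restriction to finite-to-one functions. They proved that
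$$\spl\leq\Done\leq\smix\quad\text{and}\quad\Dfin=\max\{\unb,\Done\}.$$
They asked whether $\spl=\Done=\smix$, which would give the dual of the theorem from \cite{KM}, and whether $\max\{\unb,\spl\}=\Dfin=\max\{\unb,\smix\}$ (\cite[Questions 1 and 2]{MZ}). Invariants of another weakening of Ramsey's theorem, the rainbow Ramsey theorem, were considered by Palumbo \cite{Palumbo}.

Our first result strengthens Theorem \ref{ramsey}. From dimension three on, omitting one colour out of infinitely many is as hard as being homogeneous.

\begin{theoreml}\label{A}
The following statements hold in ZFC.
\begin{enumerate}
\item If $n\geq2$, then $\min\{\unb,\spl\}\leq\Delta^{(n)}\leq\smix^{(n)}\leq\unb$.
\item If $n\geq3$, then $\smix^{(n)}\leq\cof([\spl]^\omega)$. Hence, if $\unb\leq\spl$ or $\cof([\spl]^\omega)=\spl$, then
$$\Delta^{(n)}=\smix^{(n)}=\min\{\unb,\spl\}.$$
\item If $n\geq3$, then $\ros^{(n)}=\rmix^{(n)}=\max\{\dom,\rea_\sigma\}$.
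\end{enumerate}
\end{theoreml}

Here $\cof([\spl]^\omega)$ is the cofinality of $([\spl]^\omega,\sub)$. It equals $\spl$ when $\spl<\aleph_\omega$. Since $\spl$ has uncountable cofinality (see \cite[Proposition 1.1]{DS}), Jensen's covering lemma gives the same equality whenever $0^\#$ does not exist.

Our second result shows that in dimension one the splitting number is not the right value. An \emph{infinite half graph} in a graph consists of distinct vertices $a_0,b_0,a_1,b_1,\dots$ such that $a_i$ is adjacent to $b_j$ whenever $i\leq j$. Nothing is required of the other pairs.

\begin{theoreml}\label{B}
It is consistent with ZFC that $\spl=\aleph_1<\Done=\aleph_2$. Moreover, the following holds in the same model. Given $\aleph_1$ Rosenthal matrices and $\aleph_1$ graphs on $\omega$ without infinite half graphs, there is an infinite $A\sub\omega$ such that
\begin{enumerate}
\item for every $\varepsilon>0$, each of the matrices is $\varepsilon$-fragmented by a cofinite subset of $A$,
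\item $A$ is *-independent in each of the graphs.
\end{enumerate}
\end{theoreml}

This answers \cite[Question 1]{MZ} in the negative, and shows that the theorem of \cite{KM} cannot be dualized, either for functions or for matrices. The restriction on the graphs is optimal (Proposition \ref{sharp}). We obtain only a partial answer to \cite[Question 2]{MZ}. Recall that $\spl_\omega$ is the smallest size of a family such that any countably many infinite sets are all split by a single member of it.

\begin{theoreml}\label{C}
If $\spl_\omega<\unb$, then $\smix\leq\unb$, and therefore $\max\{\unb,\spl\}=\Dfin=\max\{\unb,\smix\}$.
\end{theoreml}

In Section 2 we compare the new invariants with those of Ramsey's theorem and prove Theorem \ref{A}(3). Section 3 contains the colourings needed for the rest of Theorem \ref{A} and for Theorem \ref{C}. The model for Theorem \ref{B} is constructed in Section 4.

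For the classical invariants we follow \cite{Blass}. In particular, $\rea_\sigma$ is the smallest size of a family $\AAA\sub[\omega]^\omega$ such that every sequence in $2^\omega$ converges along some member of $\AAA$. For $X\in[\omega]^\omega$ we write $X^+(k)$ for the least element of $X$ greater than $k$. A colouring is given the value $0$ wherever its description does not apply.

\section{$\Delta^{(n)}$, $\ros^{(n)}$ and Ramsey's theorem.}

We begin with the inequalities that come from the usual implications between the three theorems (cf.\ \cite{CGHJ}).

\begin{lemma}\label{easy}
For every $n\geq1$,
$$\min\{\unb,\spl\}\leq\Delta^{(n)}\leq\smix^{(n)}\quad\text{and}\quad\rmix^{(n)}\leq\ros^{(n)}\leq\max\{\dom,\rea_\sigma\}.$$
Moreover, $\smix^{(n+1)}\leq\smix^{(n)}$ and $\rmix^{(n)}\leq\rmix^{(n+1)}$.
\end{lemma}

\begin{proof}
Given $f\colon[\omega]^n\to\omega$, give $t\in[\omega]^{n+1}$ the colour $1$ if $f(t\setminus\{a\})=a$ for some $a\in t$. No infinite set is homogeneous of colour $1$. Otherwise, by Ramsey's theorem, we could assume that $a$ can always be taken at the same position of $t$, and varying the element at this position would give two values of $f$ at one argument. So every infinite homogeneous set is free for $f$, and Theorem \ref{ramsey} gives the two outer bounds.

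If $A$ is free for $f$, then $f$ omits the value $\min A$ on $A\setminus\{\min A\}$. Thus *-free sets are *-thin. Finally, an infinite set which is thin for $t\mapsto f(t\setminus\{\max t\})$ is thin for $f$.
\end{proof}

Theorem \ref{A}(3) follows from Lemma \ref{easy} and the next proposition.

\begin{proposition}
$\dom\leq\rmix^{(2)}$ and $\rea_\sigma\leq\rmix^{(3)}$.
\end{proposition}

\begin{proof}
Let $\AAA\sub[\omega]^\omega$ be closed under removing finite sets. In each case we will find a colouring for which no member of $\AAA$ is thin.

($\dom\leq\rmix^{(2)}$). Assume $|\AAA|<\dom$. We construct increasing functions $f_0\leq f_1\leq\cdots$, starting with the identity. Given $f_i$, choose $f_{i+1}$ such that for every $A\in\AAA$ there is $k$ with $f_{i+1}(k)\geq A^+(f_i(A^+(k)))$. Then $m=A^+(k)$ and $n=A^+(f_i(m))$ satisfy $f_i(m)<n\leq f_{i+1}(m)$. So it is enough to give a pair $m<n$ the colour $i$ when $f_i(m)<n\leq f_{i+1}(m)$.

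($\rea_\sigma\leq\rmix^{(3)}$). Assume $|\AAA|<\rea_\sigma$. Recursively choose sequences $x^i=\langle x^i_m:m\in\omega\rangle$ in $2^\omega$ and, for each $A\in\AAA$, infinite sets $A=A_0\supseteq A_1\supseteq\cdots$, such that $x^i$ converges along $A_{i+1}$ but not along $A_i$. Colour a triple $l<m<n$ by the least $i$ such that $x^i_m\rest l\neq x^i_n\rest l$.

Fix $A$ and $i$. Along $A_i$, the sequence $x^i$ has two cluster points, which differ below some $l\in A$, while each $x^j$ with $j<i$ converges. Hence there are $m<n$ in $A_i$, above $l$, such that $\{l,m,n\}$ has colour $i$.
\end{proof}

\section{Colourings from unbounded and splitting families.}

The previous proof cannot simply be dualized. It uses infinitely many successive choices, and a family of size $\unb$ or $\spl$ need not contain all the resulting sequences. Instead, we will recover an ordinal from a pair or a triple of integers, and read the colour from a partition into stationary sets. This use of stationary sets is borrowed from the theory of square bracket relations \cite{Todorcevic}.

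Whenever $a$ is a countably infinite set of ordinals, we fix an enumeration $a=\{\alpha_t:t\in\omega\}$ and put $a_k=\{\alpha_t:t\leq k\}$. We also fix an unbounded, $\leq^*$-increasing sequence $\langle f_\alpha:\alpha<\unb\rangle$ of strictly increasing functions. Since $g\circ X^+$ cannot bound this sequence, we have:
\begin{itemize}
\item[($*$)] for all $X\in[\omega]^\omega$ and $g\in\omega^\omega$, every sufficiently large $\gamma<\unb$ satisfies $g(m)\leq f_\gamma(m)$ for infinitely many $m\in X$.
\end{itemize}

\begin{proposition}\label{pairs}
$\smix^{(2)}\leq\unb$.
\end{proposition}

\begin{proof}
For each $\theta\leq\unb$ of cofinality $\omega_1$, fix a club $e_\theta\sub\theta$ of order type $\omega_1$ and a function $\lambda_\theta\colon e_\theta\to\omega$ all of whose fibres are stationary in $\theta$. For $\xi<\unb$, let $\pi_\xi(m)=\min\{k:m\leq f_\xi(k)\}$. This function is non-decreasing and tends to infinity.

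Given $\theta$, a countably infinite initial segment $a$ of $e_\theta$, and $\xi<\unb$, define for $m<n$
$$F_{\theta,a,\xi}(\{m,n\})=\lambda_\theta\big(\min\{\beta\in a_{\pi_\xi(m)}:n\leq f_\beta(m)\}\big).$$
There are at most $\unb$ such colourings. Let $X\in[\omega]^\omega$. We will see that $X$ is not *-thin for one of them.

By ($*$), there is a club $C\sub\unb\setminus\{0\}$ such that, whenever $\alpha<\gamma\in C$, we have $X^+(f_\alpha(m))\leq f_\gamma(m)$ for infinitely many $m\in X$.

\begin{claim}
Let $\gamma\in C$, let $H\sub\unb$ be finite, and let $k\in\omega$. There are $m<n$ in $X\setminus k$ such that $\gamma$ is the least $\beta\in H\cup\{\gamma\}$ with $n\leq f_\beta(m)$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\alpha=\max((H\cap\gamma)\cup\{0\})$. Take $m\in X\setminus k$ such that $f_\beta(m)\leq f_\alpha(m)$ for all $\beta\in H\cap\gamma$ and $X^+(f_\alpha(m))\leq f_\gamma(m)$. Put $n=X^+(f_\alpha(m))$.
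\end{proof}

Let $\theta$ be the supremum of the first $\omega_1$ elements of $C$. For each $i\in\omega$ pick $\gamma_i\in C\cap e_\theta$ with $\lambda_\theta(\gamma_i)=i$, and let $a$ be a countable initial segment of $e_\theta$ containing all the $\gamma_i$. For $i\leq k$, let $m_{i,k}<n_{i,k}$ be given by the claim for $\gamma_i$, $a_k$ and $k$. Choose $\xi$ such that
$$W=\{k:\textstyle\max_{i\leq k}m_{i,k}\leq f_\xi(k)\}$$
is infinite.

Fix $i$, and let $k\in W$ be so large that $k\geq i$ and $\gamma_i\in a_{\pi_\xi(k)}$. Since $k\leq m_{i,k}\leq f_\xi(k)$, we get $\gamma_i\in a_{\pi_\xi(m_{i,k})}\sub a_k$. Therefore $F_{\theta,a,\xi}(\{m_{i,k},n_{i,k}\})=i$. As $k$ can be arbitrarily large, every colour appears on every cofinite subset of $X$.
\end{proof}

In the last proof an unbounded function told us how much of $a$ to inspect. If $\spl<\unb$ we cannot afford such functions, and the least element of a triple will take over their role.

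\begin{proposition}\label{triples}
$\smix^{(3)}\leq\cof([\spl]^\omega)$.
\end{proposition}

\begin{proof}
Let $\{c_\alpha:\alpha<\spl\}$ be a splitting family. For $m\in\omega$ define $x_m\in2^\spl$ by $x_m(\alpha)=1$ if and only if $m\in c_\alpha$. As $\spl$ has uncountable cofinality, there is $\lambda\colon\spl\to\omega$ such that each fibre contains stationarily many ordinals of cofinality $\omega$.

Let $a\in[\spl]^\omega$. Given $l<m<n$, let
\begin{itemize}
\item $j$ be the least integer such that $x_l\rest a_j\neq x_m\rest a_j$,
\item $\beta$ be the least ordinal in $a_l$ such that $x_m(\beta)\neq x_n(\beta)$,
\end{itemize}
and put $F_a(\{l,m,n\})=\lambda(\min(a_j\setminus\beta))$. It is enough to show that every $X\in[\omega]^\omega$ fails to be *-thin for $F_a$, provided that $a$ contains a certain countable set.

Let $K\sub2^\spl$ be the set of cluster points of $\langle x_m:m\in X\rangle$. Let $H$ be the set of ordinals which are the first point of difference of two elements of $K$. Then $H$ is unbounded in $\spl$. Indeed, given $\alpha<\spl$, take an infinite $Y\sub X$ which is not split by any $c_\xi$ with $\xi<\alpha$. Some member of the family splits $Y$, so $\langle x_m:m\in Y\rangle$ has two distinct cluster points, and they agree below $\alpha$.

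For each $i\in\omega$, choose a limit point $\gamma_i<\spl$ of $H$ of cofinality $\omega$ with $\lambda(\gamma_i)=i$. Suppose that $a$ contains every $\gamma_i$ and that $a\cap H\cap\gamma_i$ is cofinal in $\gamma_i$ for every $i$.

Fix $i$ and write $\gamma=\gamma_i$. Take an increasing sequence $\langle\beta_r:r\in\omega\rangle$ in $a\cap H$ with limit $\gamma$, and points $y_r,z_r\in K$ which first differ at $\beta_r$. The pairs $\{y_r\rest a,z_r\rest a\}$ are distinct. So, after passing to a subsequence and exchanging some $y_r$ with $z_r$, we may assume that the points $y_r\rest a$ converge to some $y\in2^a$ and are all different from $y$.

Choose $r_0$ so large that the least $j$ with $y_{r_0}\rest a_j\neq y\rest a_j$ satisfies $\gamma\in a_j$. Then choose $r$ so large that
$$y_r\rest a_j=y\rest a_j\quad\text{and}\quad a_j\cap\gamma\sub\beta_r.$$
There are arbitrarily large $l\in X\setminus j$ such that $\beta_r\in a_l$ and $x_l\rest a_j=y_{r_0}\rest a_j$. For any such $l$, pick $m<n$ in $X$ above $l$ with
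$$x_m\rest a_l=y_r\rest a_l\quad\text{and}\quad x_n\rest a_l=z_r\rest a_l.$$
The definition of $F_a(\{l,m,n\})$ produces the integer $j$ and the ordinal $\beta_r$, and $\min(a_j\setminus\beta_r)=\gamma$. Hence this triple has colour $i$.
\end{proof}

Lemma \ref{easy} and Propositions \ref{pairs} and \ref{triples} complete the proof of Theorem \ref{A}. They also give $\Delta^{(2)}=\smix^{(2)}=\unb$ when $\unb\leq\spl$, but we do not know what happens for pairs in the other case.

\begin{question}
Is it consistent that $\spl<\Delta^{(2)}$?
\end{question}

To finish this section we return to dimension one. We will use Shelah's club guessing theorem \cite[Chapter III]{Shelah}: if $\kappa\geq\aleph_2$ is regular, then there is a family of $\kappa$ subsets of $\kappa$ of order type $\omega$ such that every club of $\kappa$ contains one of them.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\SSS$ witness $\spl_\omega$. Since $\unb\geq\aleph_2$, we may fix a club guessing family $\mathcal L$ for $\unb$. For $\alpha<\unb$, let $I^\alpha_n=[i_n,i_{n+1})$, where $i_0=0$ and $i_{n+1}=f_\alpha(i_n)+1$. Every interval $[m,f_\alpha(m)]$ is covered by two consecutive $I^\alpha_n$. So, by ($*$), for every interval partition $\JJ$ and all sufficiently large $\alpha$, infinitely many $I^\alpha_n$ contain an interval of $\JJ$.

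Put $c[\alpha]=\bigcup_{n\in c}I^\alpha_n$. For $c\in\SSS$ and $\{\gamma_0<\gamma_1<\cdots\}\in\mathcal L$, colour $m\in\omega$ by the least $k$ such that $m\in c[\gamma_k]$. This defines at most $\unb$ colourings.

Let $X\in[\omega]^\omega$. Let $\mathcal B_\alpha$ consist of the infinite sets $X\cap B$, where $B$ is in the algebra generated by $\{c[\beta]:c\in\SSS,\ \beta\leq\alpha\}$. As $|\mathcal B_\alpha|<\unb$, there is an interval partition $\JJ_\alpha$ such that each member of $\mathcal B_\alpha$ meets almost all of its intervals. There is a club $C\sub\unb\setminus\{0\}$ such that, for $\alpha<\gamma\in C$, the set
$$S(\alpha,\gamma)=\{n:I^\gamma_n\text{ contains an interval of }\JJ_\alpha\}$$
is infinite. Choose $\{\gamma_0<\gamma_1<\cdots\}\in\mathcal L$ contained in $C$, put $\gamma_{-1}=0$, and take $c\in\SSS$ which splits every $S(\gamma_{k-1},\gamma_k)$. Then $c[\gamma_k]$ splits every member of $\mathcal B_{\gamma_{k-1}}$. By induction, $X\setminus\bigcup_{j<k}c[\gamma_j]$ is infinite and is split by $c[\gamma_k]$. So every colour appears infinitely often on $X$, and $\smix\leq\unb$. The remaining equalities follow from the results of \cite{MZ} quoted in the introduction.
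\end{proof}

\section{Consistency results}

In this section we prove Theorem \ref{B}. Diagonalizing an ultrafilter produces a set which is *-free for all old functions, but no old set splits it. We will instead diagonalize a generic filter which each condition describes as an intersection of finitely many ultrafilters. Finiteness will give the free sets. The number of ultrafilters can be doubled above any countable model, and this will preserve a splitting family.

We first describe the property to be preserved. For $c\sub\omega$ let $c^1=c$ and $c^0=\omega\setminus c$.

\begin{definition}
A sequence $\langle b_j:j\in\omega\rangle$ of subsets of $\omega$ is \emph{escaping} if $\sup_j|b_j|$ is finite and $b_j\cap j=\emptyset$ for all $j$. A set $c\sub\omega$ is \emph{good over} a model $N$ if for every escaping sequence in $N$ and every $\epsilon\in2$ there is $j$ such that $b_j\sub c^\epsilon$.
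\end{definition}

By passing to tails, we see that there are then infinitely many such $j$. A set which is good over $N$ splits every infinite subset of $\omega$ in $N$.

Fix a sequence $\bar c=\langle c_\delta:\delta<\omega_1\rangle$ of subsets of $\omega$. A proper forcing $\PP$ \emph{preserves $\bar c$} if the following holds for all sufficiently large regular $\theta$. Whenever $N\prec H(\theta)$ is countable, $\PP,\bar c\in N$, and $c_{N\cap\omega_1}$ is good over $N$, every $p\in\PP\cap N$ has an $N$-generic extension forcing that $c_{N\cap\omega_1}$ is good over $N[\dot G]$. The next lemma is a variant of the standard preservation theorems (cf.\ \cite{Dow}).

\begin{lemma}\label{iteration}
A countable support iteration of proper forcings which preserve $\bar c$ also preserves $\bar c$.
\end{lemma}

\begin{proof}
Fix $N$ as above, containing the iteration. Call $q\in\PP_\alpha$ \emph{good} if it is $N$-generic and forces that $c=c_{N\cap\omega_1}$ is good over $N[\dot G_\alpha]$. Following the proof of the properness extension lemma \cite[Section 2]{Abraham}, we show the following by induction on $\beta\in N$. If $\alpha\in N\cap\beta$, $q\in\PP_\alpha$ is good, and $q$ forces that $\dot p\in\PP_\beta\cap N$ and $\dot p\rest\alpha\in\dot G_\alpha$, then there is a good $q^+\in\PP_\beta$ with $q^+\rest\alpha=q$ and $q^+\Vdash\dot p\in\dot G_\beta$.

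The successor step is the assumption on the iterand, applied to the corresponding generic extension of $N$. For limit $\beta$, let $\alpha=\alpha_0<\alpha_1<\cdots$ be cofinal in $N\cap\beta$. Enumerate as $D_n$ the dense open subsets of $\PP_\beta$ in $N$. Enumerate as $(\dot b^n,\epsilon_n)$ the pairs in which $\epsilon_n\in2$ and $\dot b^n\in N$ is a name for an escaping sequence with a fixed bound on the sizes. We construct good $q_n\in\PP_{\alpha_n}$ and names $\dot p_n$, starting with $q$ and $\dot p$.

Let $G$ be $\PP_{\alpha_n}$-generic with $q_n\in G$. In $N[G]$, choose for every $j$ a condition $p^j\leq p_n$ in $D_n$, with $p^j\rest\alpha_n\in G$, which forces a value $b_j$ for $\dot b^n_j$. The sequence $\langle b_j:j\in\omega\rangle\in N[G]$ is escaping, so $b_j\sub c^{\epsilon_n}$ for some $j$. Let $p_{n+1}=p^j$, which belongs to $N[G]\cap V=N$. The induction hypothesis gives a good $q_{n+1}$ with $q_{n+1}\rest\alpha_n=q_n$ which forces $\dot p_{n+1}\rest\alpha_{n+1}\in\dot G_{\alpha_{n+1}}$. As usual, $q^+=\bigcup_nq_n$ forces that every $\dot p_n$ is in $\dot G_\beta$. Hence $q^+$ is good.
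\end{proof}

We now construct a single step of the iteration. \emph{Assume CH.} Fix a continuous increasing chain $\langle M_\delta:\delta<\omega_1\rangle$ of countable elementary submodels of $H(\omega_1)$, with union $H(\omega_1)$, such that $c_\delta\in M_{\delta+1}$. Let $\CC$ be the forcing of finite partial functions from $\omega_1$ to $2$, and let $x\colon\omega_1\to2$ denote its generic function. We will only use $\CC$ through its forcing relation.

\begin{lemma}\label{ultrafilter}
In $V[x]$ there is a non-principal ultrafilter $u$ on the algebra $\mathcal P(\omega)\cap V$ with the following property. Suppose that $c_\delta$ is good over $M_\delta$, that $k\in\omega$, that $b\colon\omega\to[\omega]^{\leq k}$ is in $M_\delta$, and that $\{m:b(m)\cap n=\emptyset\}\in u$ for all $n$. Then
$$\{m:b(m)\sub c_\delta^{x(\delta)}\}\in u.$$
\end{lemma}

\begin{proof}
We define $u_\delta=u\cap M_\delta$ by recursion, taking unions at limit stages. The sets required at stage $\delta$ belong to $M_{\delta+1}$, so it is enough to check that any finitely many of them have infinite intersection with each $U\in u_\delta$. Replacing finitely many functions by their pointwise union, we may consider a single $b$. In $M_\delta$ there is an increasing sequence of points $m_j\in U$ with $b(m_j)\cap j=\emptyset$. As $c_\delta$ is good over $M_\delta$, infinitely many $b(m_j)$ are contained in $c_\delta^{x(\delta)}$.
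\end{proof}

Fix a $\CC$-name $\dot u$ for such an ultrafilter. In the following forcing, the set $E$ plays the same role as in Baumgartner's forcing for adding a club with finite conditions \cite{Baumgartner}.

\begin{definition}
A condition of $\KK$ is a pair $p=(E,\langle\sigma_i:i\in2^E\rangle)$ such that
\begin{itemize}
\item $E\sub\omega_1$ is finite, and $i\sub\sigma_i\in\CC$ for every $i\in2^E$,
\item if $\delta\in E$ and $i\rest\delta=j\rest\delta$, then $\sigma_i\rest\delta=\sigma_j\rest\delta$.
\end{itemize}
The $\sigma_i$ are the \emph{cells} of $p$. We put $q\leq p$ if $E^q\supseteq E^p$ and $\sigma^q_i\supseteq\sigma^p_{i\rest E^p}$ for all $i\in2^{E^q}$.
\end{definition}

For $R\sub\omega$ in $V$, write $p\triangleright R$ if every cell of $p$ forces $R\in\dot u$. If $G$ is $\KK$-generic, let $\FF$ be the filter generated by $\{R:\exists p\in G\ (p\triangleright R)\}$. It is a proper filter containing the cofinite sets. A set is \emph{positive} if it meets every member of $\FF$.

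\begin{lemma}\label{refine}
Let $p\in\KK$, and let $D\sub\CC$ be open and dense below every cell of $p$. Then some $q\leq p$ has all its cells in $D$.
\end{lemma}

\begin{proof}
Fix $i\in2^E$ and extend $\sigma_i$ to some $\sigma\in D$. For $j\neq i$, let $\delta_j$ be the first point where $j$ differs from $i$. Replace $\sigma_i$ by $\sigma$, and each other $\sigma_j$ by $\sigma_j\cup(\sigma\rest\delta_j)$. The result is a stronger condition with the same $E$. Repeat this for every $i$.
\end{proof}

Until Lemma \ref{laver}, let $N\prec H(\theta)$ be a countable model containing $\bar c$, the chain of models and $\dot u$. Put $\delta=N\cap\omega_1$, so that $N\cap H(\omega_1)=M_\delta$. If $\delta\in E^p$, let $p\rest\delta$ be the condition with first coordinate $E^p\cap\delta$ whose cell with index $j\rest\delta$ is $\sigma^p_j\rest\delta$. This is well defined, and $p\rest\delta\in N$.

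\begin{lemma}\label{proper}
Every $p\in\KK\cap N$ has an extension $q$ with $\delta\in E^q$. If $\delta\in E^q$, then every $r\in N$ with $r\leq q\rest\delta$ is compatible with $q$. Hence every such $q$ is $N$-generic, and $\KK$ is proper.
\end{lemma}

\begin{proof}
For the first statement take $E^q=E^p\cup\{\delta\}$ and $\sigma^q_i=\sigma^p_{i\rest E^p}\cup i$. For the second, take $E=E^r\cup E^q$ and
$$\sigma_i=\sigma^r_{i\rest E^r}\cup\sigma^q_{i\rest E^q}\qquad(i\in2^E).$$
Below $\delta$ this is the cell of $r$, and from $\delta$ on it is the cell of $q$. So it defines a common extension. Genericity follows by applying the second statement to the extensions of $q$.
\end{proof}

The next lemma is the main point of the construction.

\begin{lemma}\label{positive}
Suppose that $c_\delta$ is good over $N$ and that $G$ is a $\KK$-generic filter containing a condition $q$ with $\delta\in E^q$. Let $b\colon Y\to[\omega]^{\leq k}$ be in $N[G]$, where $Y\sub\omega$ and $k\in\omega$. If $\{m\in Y:b(m)\cap n=\emptyset\}$ is positive for all $n$, then $\{m\in Y:b(m)\sub c_\delta^\epsilon\}$ is positive for both $\epsilon\in2$. In particular, $c_\delta$ is good over $N[G]$.
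\end{lemma}

\begin{proof}
Take names $\dot b,\dot Y\in N$, and $p_0\in G\cap N$ which forces the hypothesis about them. Suppose that the conclusion fails for $\epsilon$. Then there are $R$ and $p\leq p_0$, with $\delta\in E^p$ and $p\triangleright R$, such that $p$ forces that no $m\in R\cap\dot Y$ satisfies $\dot b(m)\sub c_\delta^\epsilon$. Note that $p\rest\delta\leq p_0$. Define, in $N$,
\begin{align*}
B_m&=\{v\in[\omega]^{\leq k}:\exists r\leq p\rest\delta\ \ (r\Vdash m\in\dot Y\text{ and }\dot b(m)=v)\},\\
Y_n&=\{m\geq n:\exists v\in B_m\ (v\cap n=\emptyset)\}.
\end{align*}
The sets $Y_n$ decrease, and $p\rest\delta$ forces that they are all positive.

\begin{claim}
Some cell of $p\rest\delta$ has an extension $\sigma\in\CC\cap N$ which forces $Y_n\in\dot u$ for all $n$.
\end{claim}

\begin{proof}[Proof of the claim]
By elementarity, it is enough to find $\sigma\in\CC$. If there is none, then the set of conditions which force $Y_n\notin\dot u$ for some particular $n$ is dense below every cell. By Lemma \ref{refine}, some $p'\leq p\rest\delta$ has all its cells in this set. There are finitely many cells, so $p'\triangleright\omega\setminus Y_n$ for some $n$. This is impossible, since $Y_n$ is forced to be positive.
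\end{proof}

Let $i\in2^{E^p\cap\delta}$ be the index of the cell given by the claim. Define $b^*\in N$ as follows. For $m\in Y_0$, let $n$ be largest with $m\in Y_n$, and choose $b^*(m)\in B_m$ disjoint from $n$. For $m\notin Y_0$, let $b^*(m)=\emptyset$. Then $\sigma$ forces $\{m:b^*(m)\cap n=\emptyset\}\in\dot u$ for all $n$.

Extend $i$ to $j\in2^{E^p}$ with $j(\delta)=\epsilon$. The domain of $\sigma$ is contained in $\delta$, so $\sigma\cup\sigma^p_j\in\CC$. This condition forces $\dot x(\delta)=\epsilon$, and so, by Lemma \ref{ultrafilter}, it forces
$$R\cap Y_0\cap\{m:b^*(m)\sub c_\delta^\epsilon\}\in\dot u.$$
Pick $m$ in this set. By elementarity, some $r\leq p\rest\delta$ in $N$ forces $m\in\dot Y$ and $\dot b(m)=b^*(m)$. By Lemma \ref{proper}, $r$ is compatible with $p$, which is a contradiction.
\end{proof}

Let $\LL(\FF)$ be the Laver forcing of $\FF$. Its conditions are the trees $T$ of finite increasing sequences which have a stem, and such that $\{m:t^\frown m\in T\}\in\FF$ for every $t\in T$ extending the stem. Conditions with the same stem are compatible, so $\LL(\FF)$ is $\sigma$-centered. We adapt the rank analysis of Baumgartner and Dordal \cite{BD}, which was applied to splitting families and $\LL(\FF)$ in \cite{BR}.

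\begin{lemma}\label{laver}
$\KK*\LL(\dot\FF)$ preserves $\bar c$.
\end{lemma}

\begin{proof}
A model containing this forcing and $\bar c$ contains, by elementarity, a chain and a name from which the forcing is defined. So let $N$ and $G$ be as in Lemma \ref{positive}, and work in $V[G]$. Every condition of $\LL(\FF)$ is $N[G]$-generic. It remains to show that $\LL(\FF)$ forces that $c_\delta$ stays good.

For $e$ in the compact space $(\omega+1)^k$, let $\mathrm{fin}(e)$ be the set of finite entries of $e$. We represent a name for an escaping sequence by a sequence $\langle\dot e_j:j\in\omega\rangle\in N[G]$, where $\dot e_j$ is a name for an element of $(\omega+1)^k$ with all entries at least $j$. Given $\epsilon\in2$ and a condition $T$ with stem $s$, we need $j$ and an extension of $T$ which forces $\mathrm{fin}(\dot e_j)\sub c^\epsilon_\delta$.

Say that $t$ \emph{$j$-favours} $e$ if no condition with stem $t$ forces $\dot e_j\neq e$. Let $\mathrm{rk}_j(t)=0$ if $t$ $j$-favours some $e$. Otherwise, let $\mathrm{rk}_j(t)$ be the least $\alpha$ such that $\{m:\mathrm{rk}_j(t^\frown m)<\alpha\}$ is positive. Every $t$ has a rank. If not, there is a condition with stem $t$ in which no node extending $t$ has a rank, and yet the stem of an extension deciding $\dot e_j$ has rank $0$.

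Define $e_j(t)\in(\omega+1)^k$ by recursion on the rank. If $\mathrm{rk}_j(t)=0$, let $e_j(t)$ be a value which $t$ $j$-favours. Otherwise the set $Y_{j,t}=\{m:\mathrm{rk}_j(t^\frown m)<\mathrm{rk}_j(t)\}$ is positive. By compactness, we can then choose $e_j(t)$ such that
$$\{m\in Y_{j,t}:e_j(t^\frown m)\in O\}\text{ is positive for every neighbourhood }O\text{ of }e_j(t).$$
We make all these choices in $N[G]$. By induction, all entries of $e_j(t)$ are at least $j$.

The sequence $\langle\mathrm{fin}(e_j(s)):j\in\omega\rangle$ is escaping, so $\mathrm{fin}(e_j(s))\sub c_\delta^\epsilon$ for some $j$. Among the nodes $t\in T$ extending $s$ with $\mathrm{fin}(e_j(t))\sub c_\delta^\epsilon$, take one of minimal rank.

Suppose that $\mathrm{rk}_j(t)>0$. Let $Y$ be the set of $m\in Y_{j,t}$ such that $e_j(t^\frown m)$ agrees with $e_j(t)$ at every coordinate where $e_j(t)$ is finite. For $m\in Y$, let $b(m)$ be the set of finite entries of $e_j(t^\frown m)$ at the other coordinates. By the choice of $e_j(t)$, Lemma \ref{positive} applies to $b$. So there is $m\in Y$ with $t^\frown m\in T$ and $b(m)\sub c_\delta^\epsilon$, contradicting the minimality of the rank.

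Hence $t$ $j$-favours $e_j(t)$, and some extension of $T$ forces $\dot e_j=e_j(t)$.
\end{proof}

\begin{lemma}\label{free}
Let $A$ be the range of the Laver real added by $\KK*\LL(\dot\FF)$. Then $A$ satisfies (1) and (2) of Theorem \ref{B} for all Rosenthal matrices in $V$ and all graphs in $V$ without infinite half graphs.
\end{lemma}

\begin{proof}
(1). Fix a matrix and a rational $\varepsilon>0$. In $V[x]$, let $\mu(n)=\lim_{k\to u}m_{k,n}$. The row sums are bounded, so $\sum_n\mu(n)<\infty$. By Lemma \ref{refine}, there are densely many $p\in\KK$ such that, for some $n_0$, every cell of $p$ forces $\sum_{n\geq n_0}\dot\mu(n)<\varepsilon/2$. Take such a $p$ in $G$. Then, for every finite $t\sub\omega\setminus n_0$,
$$R_t=\Big\{k:\sum_{n\in t}m_{k,n}<\varepsilon/2\Big\}\in\FF.$$
Any Laver condition can therefore be pruned as follows. At a node whose set of entries beyond the stem is $t$, keep only those successors $l\in R_t\setminus n_0$ which satisfy $\sum_{n\geq l}m_{k,n}<\varepsilon/2$ for all $k\in t$. The pruned tree forces that $A$, with the stem removed, $\varepsilon$-fragments the matrix.

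(2). Let $\Gamma(a)$ be the set of neighbours of $a$ in the given graph. In $V[x]$, the set $S=\{a:\Gamma(a)\in u\}$ is finite. Otherwise we could recursively choose distinct vertices $a_j\in S$ and $b_j\in\bigcap_{i\leq j}\Gamma(a_i)$, and by $\Sigma^1_1$-absoluteness the graph would contain an infinite half graph in $V$. By Lemma \ref{refine}, there are $p\in G$ and $n_0$ such that every cell of $p$ forces $\dot S\sub n_0$. Then $\omega\setminus\Gamma(a)\in\FF$ for all $a\geq n_0$. Now prune as before, keeping only the successors outside $n_0\cup\bigcup_{a\in t}\Gamma(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Start with a model of GCH and enumerate the escaping sequences in order type $\omega_1$. By the Baire category theorem, choose $c_\delta$ which satisfies the requirement of goodness for the first $\delta$ of them. Then $c_{N\cap\omega_1}$ is good over every countable $N\prec H(\theta)$ which contains the enumeration.

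Let $\PP_{\omega_2}$ be the countable support iteration of length $\omega_2$ of the forcings $\KK*\LL(\dot\FF)$, each defined in the corresponding extension from this fixed $\bar c$. By the standard facts on iterations of proper forcings of size $\aleph_1$ \cite[Section 2]{Abraham}, CH holds at all intermediate stages, $\PP_{\omega_2}$ has the $\aleph_2$-chain condition, $2^{\aleph_0}=\aleph_2$ in the extension, and any $\aleph_1$ reals belong to an intermediate model.

By Lemmas \ref{iteration} and \ref{laver}, $\PP_{\omega_2}$ preserves $\bar c$. Given a condition and a name for an infinite subset of $\omega$, take $N$ containing them and the objects above. Some extension of the condition forces that $c_{N\cap\omega_1}$ splits this set. Thus $\spl=\aleph_1$.

Statements (1) and (2) follow from Lemma \ref{free}. Finally, given $f\in\omega^\omega$, let $m_{k,n}=1$ if $n=f(k)$ and $m_{k,n}=0$ otherwise. A set which $1$-fragments this matrix is free for $f$. Hence $\Done=\aleph_2$.
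\end{proof}

Call a class of graphs on $\omega$ \emph{monotone} if it contains every graph on $\omega$ which is isomorphic to a subgraph of one of its members.

\begin{proposition}\label{sharp}
If some member of a monotone class contains an infinite half graph, then the class has at most $\spl$ members with no common infinite *-independent set.
\end{proposition}

\begin{proof}
For $c\sub\omega$, join $m$ to $n$ whenever $m<n$, $m\in c$ and $n\notin c$. This graph belongs to the class, as we can send $m\in c$ to $a_m$ and $n\notin c$ to $b_n$. A set which is split by $c$ is not *-independent in it. Now let $c$ range over a splitting family.
\end{proof}

So, in the model of Theorem \ref{B}, any $\aleph_1$ graphs from a monotone class have a common infinite *-independent set if and only if the class omits infinite half graphs. The iteration adds dominating reals, so $\unb=\aleph_2$ in this model, and it does not decide the following question.

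\begin{question}
Is it consistent that $\max\{\unb,\spl\}<\Dfin$? Is it consistent that $\Done<\smix$?
\end{question}

\end{document}
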